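# Proof of a supersolid of light in the extended Jaynes-Cummings-Hubbard model on the triangular lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the extended Jaynes-Cummings-Hubbard model on the two-dimensional triangular lattice has supersolid ground states. Earlier evidence for this phase came from cluster mean-field and Monte Carlo calculations. We treat the resonant soft-core model in an open parameter region with strong atomic repulsion and many photons per occupied cavity. The photons crystallize on one of the three sublattices and remain phase coherent at every distance. The structure factor and the one-photon density matrix lie arbitrarily close to their ideal values, uniformly in the system size.

## I. Introduction

A supersolid (SS) combines a spontaneously formed density pattern with off-diagonal long-range order [1]. For hard-core bosons on the triangular lattice such a phase is well supported by simulations [2]. Coupled cavities, described by the Jaynes-Cummings-Hubbard (JCH) model [3], raise the question of whether light can order in the same way, although photons do not interact directly.

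A superradiant solid was found numerically for Rydberg atoms sharing one cavity mode [4]. Bujnowski *et al.* [5] added a repulsion between neighboring atoms to the JCH model and obtained a SS on the square lattice in mean-field (MF) theory. Guo, Greschner, Zhu and Zhang [6] studied this extended model on zigzag ladders and on the triangular lattice, where clusters of up to twelve sites indicated a SS. Quantum Monte Carlo (QMC) simulations of the hard-core model by Wei *et al.* [7] supported the triangular SS, but found none on the chain or the square lattice. The existence of the phase has thus rested on approximations and finite-size extrapolation.

Known rigorous methods do not settle the question. Reflection positivity gives condensation of half-filled hard-core bosons on hypercubic lattices [8], also in an imposed periodic potential [9]. Here it is unavailable, since every mirror line of the triangular lattice contains sites and the model has no particle-hole symmetry. The recent proof of condensation in the dilute hard-sphere gas [10] concerns three spatial dimensions and does not address crystalline order.

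In this work we prove that both orders coexist in the thermodynamic limit, and we determine the two order parameters asymptotically. Our parameter region differs from the low-filling region simulated in Refs. [6,7].

For the solid order we translate the interiors of contours, as Dobrushin did for classical hard-core gases [11]. A related quantum Peierls argument is given in Ref. [12]. For the coherence we use integer currents, as in Ref. [13], and spread a source-sink pair over many paths, as in Refs. [10,14]. Freezing all but selected trajectories is also a step in Ref. [10]. The two-sided shift comes from Pfister's proof of the Mermin-Wagner theorem [15], and its separate treatment on sparse clusters from Refs. [16]. Our additions are the exact reduction of the photons to Poisson currents, and a gauge transformation that allows integer currents to be shifted by a non-integer flow.

Section II defines the model and states the result. Section III proves the solid order and Sec. IV the photon coherence. Section V discusses the scope of the theorem.

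## II. Model and Methods

Let $\Lambda$ be the triangular lattice with periods $Le_1$ and $Le_2$, where $e_1,e_2$ are primitive vectors of the $\sqrt3\times\sqrt3$ superlattice. Its sublattices are $\Lambda_0,\Lambda_1,\Lambda_2$. Each site carries a photon mode $a_i$ and a two-level atom with lowering operator $\sigma_i$. We write $n_i=a_i^\dagger a_i$, $n_i^\sigma=\sigma_i^\dagger\sigma_i$ and $N_i=n_i+n_i^\sigma$. At resonance, with chemical potential $\mu=-\kappa<0$, the Hamiltonian of Refs. [5–7] is

$$
H=\sum_i\big[\kappa N_i+\beta(a_i^\dagger\sigma_i+a_i\sigma_i^\dagger)\big]-t\sum_{\langle ij\rangle}(a_i^\dagger a_j+\mathrm{H.c.})+V\sum_{\langle ij\rangle}n_i^\sigma n_j^\sigma . \tag{1}
$$

The photon number is unrestricted. For $6t<\kappa$ the spectrum is discrete and bounded below.

### A. Limit of many photons per cavity

An isolated cavity with $N$ excitations has lowest energy $\kappa N-\beta\sqrt N$, which is minimal near

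$$
\bar n=\beta^2/4\kappa^2 .
$$

Solid order is measured at $\mathbf Q=(4\pi/3,0)$ by

$$
S(\mathbf Q)=|\Lambda|^{-2}\Big\langle\Big|\sum_je^{\mathrm i\mathbf Q\cdot\mathbf r_j}n_j\Big|^2\Big\rangle .
$$

Let $\chi_{ij}=1$ if $i$ and $j$ lie on the same sublattice, and $\chi_{ij}=0$ otherwise.

**Theorem.** *For every $\epsilon>0$ there is $C_\epsilon$ with the following property. Suppose that*

$$
L\ge C_\epsilon,\qquad \bar n\ge C_\epsilon,\qquad V\ge C_\epsilon\beta^2/\kappa,\qquad 0<t\le\kappa/C_\epsilon .
$$

*(a) Every ground state of Eq. (1) satisfies*

$$
|\langle n_i\rangle-\bar n/3|\le\epsilon\bar n,\qquad S(\mathbf Q)\ge(1-\epsilon)(\bar n/3)^2 .
$$

*(b) If also $\bar n(t/\kappa)^4\ge C_\epsilon$, then for all sites $i,j$*

$$
\big|\langle a_i^\dagger a_j\rangle-\tfrac13\bar n\chi_{ij}\big|\le\epsilon\bar n .
$$

For sufficiently large $V/\beta$, all these conditions hold on a nonempty open region of the $\mu$-$t$ plane that does not depend on $L$. By (b), each of the momenta $0$, $\mathbf Q$ and $-\mathbf Q$ holds a fraction $1/3+O(\epsilon)$ of the photons.

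### B. World lines and sparse sets

We replace $\sigma_i$ by $-\sigma_i$, measure energies in units of $\kappa\bar n$, and set

$$
r_i=\sqrt{N_i/\bar n},\qquad \tau=t/\kappa,\qquad v=4\kappa V/\beta^2,\qquad \vartheta=\tau+1/v+1/\bar n .
$$

The on-site term becomes $h_i=r_i^2-2r_iX_i$, where $X_i$ flips the atom at fixed $N_i$. The repulsion has strength $v$. The hopping term on a bond is bounded in absolute value by $\tau(r_i^2+r_j^2)$.

Below, $c$ and $C$ are positive absolute constants, and distances are graph distances. We fix a small $\eta>0$, chosen at the end in terms of $\epsilon$, and assume $\vartheta\le\eta^3$.

All off-diagonal matrix elements of $H$ in the occupation basis are now nonpositive. By the Perron-Frobenius theorem, each sector of fixed $\sum_iN_i$ has a unique lowest state, which is positive and translation invariant. Our observables conserve $\sum_iN_i$. It therefore suffices to consider one such state $\Psi$ whose energy $E_0$ is the minimum over all sectors.

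We divide imaginary time into slabs of length $\delta\bar n$, where $\delta=c_1\eta^2$ with a small absolute constant $c_1$. The time slices are numbered $-T\le k\le T$, with $T$ a large fixed multiple of $L$. The expansion of

$$
\langle\Psi|e^{-2T\delta\bar n(H-E_0)}|\Psi\rangle=1
$$

defines a probability measure $\mathbb P$ on histories. Their jumps are hops, absorptions and emissions. On each slice the configuration has distribution $\Psi^2$.

A random subset $\mathcal S$ of a lattice is *$p$-sparse* if $\mathbb P(S\subset\mathcal S)\le p^{|S|}$ for every finite $S$. We call it *sparse* if $p$ can be made arbitrarily small, uniformly in $L$, by increasing $\bar n$ and $\bar n\tau^4$ at fixed $\eta$. Finite unions and bounded neighborhoods of sparse sets are sparse. In a $p$-sparse set, a given point lies in a cluster of size $m$ with probability at most $(Cp)^m$.

## III. Solid order on the triangular lattice

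### A. Limit of vanishing inter-cavity hopping

For each elementary triangle $\Delta$ define

$$
K_\Delta=1+\sum_{i\in\Delta}h_i+3v\sum_{\langle ij\rangle\subset\Delta}n_i^\sigma n_j^\sigma .
$$

At $t=0$ one has $H+|\Lambda|/3=\frac16\sum_\Delta K_\Delta$. Let $O_i$ be the hexagon formed by $i$ and its six neighbors, and put

$$
W_i=\sum_{\Delta\ni i}K_\Delta,\qquad d_i=\min_\ell\max_{j\in O_i}|r_j-1_{\Lambda_\ell}(j)| .
$$

Thus $d_i$ is the local deviation from the nearest of the three crystals. When $d_i<1/2$, the minimizing $\ell$ is the *label* of $i$. Two adjacent labeled sites have the same label, because their hexagons share a triangle.

**Lemma 1.** *There is an absolute constant $d_0>0$ such that the following bounds hold.*

*(i) $K_\Delta\ge\frac14\sum_{i\in\Delta}r_i^2\,1[r_i>4]-C/v$.*

*(ii) Suppose $|r_o-1|\le d\le d_0$ and $r_j\le d$ for the six neighbors $j$ of a site $o$. Then, for any $w_j\in[0,1]$,*

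$$
1+h_o+\sum_j(w_jh_j+vn_o^\sigma n_j^\sigma)\ge(r_o-1)^2+\sum_jw_j(1-w_j)r_j^2-Cd^3-C/v .
$$

*(iii) For $\eta\le d_0$, $\ \sum_{j\in O_i}W_j\ge c\eta^2\,1[d_i\ge\eta]-C/v$.*

*Proof.* These operators conserve every $N_i$, so we treat the $r_i$ as nonnegative numbers. Allowing a fictitious excited atom when $N_i=0$ can only lower the minimum energy.

If $A$ is Hermitian and $B\ge0$ has integer spectrum, splitting a vector along $\ker B$ shows that

$$
\min\operatorname{spec}(A+vB)\ge\min\operatorname{spec}(A|_{\ker B})-4\|A\|^2/v ,
$$

where $A|_{\ker B}$ is the compression. For bounded $r_i$ we may therefore impose perfect blockade, $v=\infty$, at a cost $C/v$.

(i) If some $r_i>4$, use $K_\Delta\ge\sum_{i\in\Delta}(r_i-1)^2-2$. Otherwise impose perfect blockade, so that at most one atom is excited. With $|r|^2=\sum_{i\in\Delta}r_i^2$, the lowest eigenvalue is $(|r|-1)^2$. It vanishes only for $|r|=1$, in the unique state

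$$
\phi_\Delta=\Big(|0\rangle+\sum_{i\in\Delta}r_i|i\rangle\Big)\Big/\sqrt2 , \tag{2}
$$

where $|i\rangle$ has atom $i$ excited.

(ii) Split a blockaded vector into three parts: only $o$ excited, no atom excited, and some neighbor excited. Put $u^2=\sum_jw_j^2r_j^2$. In terms of the three norms, $2r_oX_o+2\sum_jw_jr_jX_j$ is bounded above by the quadratic form of

$$
\begin{pmatrix}0&2r_o&0\\2r_o&0&2u\\0&2u&12d\end{pmatrix}.
$$

Its largest eigenvalue $\lambda\ge2r_o$ obeys $\lambda^2=4r_o^2+4u^2\lambda/(\lambda-12d)$. Hence $\lambda\le2r_o+u^2+Cd^3$, which gives (ii).

(iii) Suppose $W_i$ has a zero mode at $v=\infty$. Each of its six triangles is then in the pure state (2). Take two of them, $\{i,j,k\}$ and $\{i,j,l\}$. Since both reduced states are pure, atom $k$ is not entangled with the pair $i,j$. By Eq. (2) this forces $r_kr_i=r_kr_j=0$.

Applying this to every spoke of the hexagon shows that each triangle has exactly one nonzero $r$, equal to $1$. Thus $d_i=0$. Compactness and (i) now give $W_i\ge c-C/v$ whenever $d_i\ge d_0$.

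It remains to treat the case $d_i\ge\eta$ with $d_j<d_0$ for all $j\in O_i$. These seven sites share a label $\ell$. Every site of $O_i$ lies in $O_o$ for some $o\in O_i\cap\Lambda_\ell$, so $d_o\ge\eta$ for one such $o$. Part (ii) with $w_j=1/3$ gives

$$
W_o/6\ge\tfrac29d_o^2-Cd_o^3-C/v\ge c\eta^2-C/v
$$

for small $d_0$. The other hexagons contribute at least $-C/v$. ∎

### B. Energy of a defect

At finite hopping the small errors in Lemma 1 add up over the whole lattice. The next lemma confines them to the neighborhood of a defect.

**Lemma 2.** *Let $B\subset\Lambda$ be nonempty. Let $\Lambda\setminus B$ be partitioned into $\Omega_0,\Omega_1,\Omega_2$, with no bond between different parts. Consider the span of the configurations in which $|r_j-1_{\Lambda_\ell}(j)|\le3\eta$ for every $j\in\Omega_\ell$ within distance $6$ of $B$. As a quadratic form on this space,*

$$
H-E_0\ge c\sum_{i\in B}\big(\eta^2\,1[d_i\ge\eta]+r_i^2\,1[r_i>4]\big)-C\eta^3|B| . \tag{3}
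$$

*Proof.* Call $j\in\Omega_\ell$ *bright* if $j\in\Lambda_\ell$, and *dark* otherwise. Let $\mathcal O$ be the set of bright sites at distance $3$ or $4$ from $B$. Let $D$ consist of all sites within distance $3$ of $B$ together with the hexagons $O_o$, $o\in\mathcal O$. Put $R=\Lambda\setminus D$. The construction has two consequences.

1. If a dark site lies in $R$, so do its bright neighbors. A bright neighbor in $D$ would belong to $\mathcal O$.
2. If $j\in D$ has a bright neighbor in $R$, then $j$ is a dark neighbor of some $o\in\mathcal O$. Indeed, bright sites of $R$ are at distance at least $5$ from $B$.

Let $\mathcal T$ be the set of triangles with no bright vertex in $R$. By property 1, they all lie in $D$.

Given a state in the stated space, we build a trial state from its reduced state on $R$. Translate each $R\cap\Omega_\ell$ by at most one lattice step, so that its bright sites land on $\Lambda_0$. Different parts are at distance at least $8$, so their images neither overlap nor touch.

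Fill each remaining site of $\Lambda_0$ with the lowest JC state having $N_i=\lfloor\bar n\rfloor$, and leave the other remaining sites empty. Each bright site of $R$ accounts for six triangles, so exactly $|\mathcal T|/6$ sites are filled. By property 1, all neighbors of a filled site are empty. The new sites therefore contribute no repulsion. They also contribute no hopping energy, since their $N_i$ are sharp. With $H_R$ denoting the terms of $H$ inside $R$, we obtain

$$
E_0\le\langle H_R\rangle-|\mathcal T|/6+C\vartheta|B| . \tag{4}
$$

Let $6\theta_j$ be the number of triangles at $j$ that are not in $\mathcal T$. Dropping nonnegative repulsion terms and bounding the hopping gives

$$
H-H_R+\frac{|\mathcal T|}6\ge\frac16\sum_{\Delta\in\mathcal T}K_\Delta+\sum_{j\in D}\theta_jh_j-6\tau\sum_{\operatorname{dist}(j,B)\le6}r_j^2 . \tag{5}
$$

By property 2, each $j\in D$ with $\theta_j>0$ can be assigned to a neighbor $o\in\mathcal O$. The six triangles at $o$ belong to $\mathcal T$, so $\theta_j\le2/3$. Combine $W_o/6$ with the terms $\theta_jh_j$ assigned to $o$. Each neighbor then has total weight at most $1$, and Lemma 1(ii) bounds the combination below by $-C\eta^3$.

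Different sites of $\mathcal O$ use different triangles, and none of these lies entirely within distance $2$ of $B$. To the triangles that do, we apply Lemma 1(i) and (iii). Each is used a bounded number of times, which yields the positive terms of Eq. (3). Every other triangle contributes at least $-C/v$.

The last term of Eq. (5) is at least $-C\tau|B|-6\tau\sum_{i\in B}r_i^2\,1[r_i>4]$, and it is absorbed for small $\tau$. Combining with Eq. (4) proves the lemma. ∎

### C. Stability of the solid at finite hopping

A site is *agitated* in a slab if more than $\eta^2\bar n$ jumps involve it. Otherwise its $r_i$ stays within $\eta$ of the initial value. We call $i$ *bad* in a slab if $O_i$ contains an agitated site, or if $d_i>2\eta$ at the start of the slab. A *good* site keeps its label and has $d_i\le3\eta$ throughout the slab.

**Lemma 3.** *For large $\bar n$, the bad pairs (site, slab) form an $e^{-c\eta^4\bar n}$-sparse set.*

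*Proof.* Call a connected set *small* if its diameter is less than $L/10$, and *large* otherwise. A small set lifts to the plane, and the sites bordering it from outside form a connected set. Rerouting along these borders gives the following fact.

(G) Suppose a path joins two sites outside a set $X$ and meets only small components of $X$ that surround neither endpoint. Then the endpoints are joined by a path avoiding $X$.

For an event $\mathcal E$ in one slab, let $\mathbf T[\mathcal E]$ be the kernel of $e^{-\delta\bar n(H-E_0)}$ restricted to histories in $\mathcal E$. The joint probability of events in different slabs is at most the product of the norms of these kernels. It is thus enough to show

$$
\|\mathbf T[\text{all sites of }S\text{ are bad}]\|\le e^{-c\eta^4\bar n|S|} \tag{6}
$$

for nonempty $S\subset\Lambda$.

Thicken the bad set by adding all sites within distance $6$. Select those components of the thickened set that are large, or that contain or surround a site of $S$. Let $B$ be the set of bad sites in the selected components, and $U\subset B$ the agitated ones. We record $B$, $U$ and the labels of the good sites in these components.

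These labels extend to a partition as in Lemma 2. An unselected component is small, and it cannot surround a selected one, since it would then surround a site of $S$ or a large set. Consider two sites that border the selected components and lie in the same component of their complement. By (G) they are joined by a path of good sites, so they have the same label. We give that label to the whole component of the complement.

Now fix the recorded data, and let $B'=\{i\in B:O_i\cap U=\emptyset\}$. Then $|B\setminus B'|\le7|U|$. Throughout the slab the history stays in the space of Lemma 2, with $d_i\ge\eta$ on $B'$. Let $\Pi$ project on these configurations.

At least $\eta^2\bar n|U|/2$ jumps involve $U$. Let $\tilde H$ be $H$ with the amplitudes of all such jumps multiplied by $e$. The kernel for the fixed data is then bounded entrywise by

$$
e^{-\eta^2\bar n|U|/2}\;\Pi\, e^{-\delta\bar n\,\Pi(\tilde H-E_0)\Pi}\,\Pi .
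$$

The difference $H-\tilde H$ is at most $C\sum_{i\in U}\big(r_i+\tau\sum_{j\in O_i}r_j^2\big)$, and all these sites $j$ lie in $B$. Using the $r_i^2$ term of Eq. (3) to absorb large values, we find on the range of $\Pi$

$$
\tilde H-E_0\ge c\eta^2|B'|-C|U|-C\eta^3|B| .
$$

Choose first $c_1$ and then $\eta$ small. The norm of the kernel is then at most $e^{-c\eta^4\bar n|B|}$.

It remains to sum over the data. There are at most $C^m$ connected sets of size $m$ that contain or surround a given site. The same bound holds for large sets, since $m\ge L/10$. Each set carries at most $C^m$ choices of data. Moreover $|B|\ge|S|$, and $|B|$ is at least a fixed fraction of the total size of the selected components. For large $\bar n$ the sum is therefore at most $4^{|S|}e^{-c\eta^4\bar n|S|}$, which proves Eq. (6). ∎

*Proof of part (a).* By (G), two sites are good with the same label unless some bad cluster is large, or contains or surrounds one of them. By Lemma 3 this exception has probability at most $\eta$ for large $\bar n$, uniformly in the two sites and in $L$.

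The product crystal state gives $E_0\le(-\frac13+C\vartheta)|\Lambda|$. Together with Lemma 1(i), the bound on the hopping and translation invariance, this yields $\langle r_i^2\,1[r_i>4]\rangle\le C\vartheta$.

Let $\ell_*$ be the label of the origin at time zero, defined arbitrarily if the origin is bad. The two estimates imply

$$
\mathbb E\,\big|n_i/\bar n-1_{\Lambda_{\ell_*}}(i)\big|\le C\eta\qquad\text{for all }i. \tag{7}
$$

A translation by one step permutes the labels, so each value of $\ell_*$ has probability $1/3+O(\eta)$. This gives the density. Since $e^{\mathrm i\mathbf Q\cdot\mathbf r_j}$ is constant on each sublattice, Eq. (7) also gives

$$
\mathbb E\,\Big|\sum_je^{\mathrm i\mathbf Q\cdot\mathbf r_j}n_j\Big|\ge\big(\tfrac13-C\eta\big)\bar n|\Lambda| .
$$

The bound on $S(\mathbf Q)$ follows from the Cauchy-Schwarz inequality. ∎

## IV. Photon coherence on the triangular lattice

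### A. Mapping to integer currents

Between their encounters with the atoms, the photons are free. Wick's theorem therefore resolves each history into individual photon lines with positive weights. A *spectator* is a line that crosses a whole slab without being emitted or absorbed. A spectator going from $i$ to $j$ has total weight

$$
G_{ij}=e^{-\delta}\big(e^{\delta\tau\,\mathrm{Adj}}\big)_{ij},
$$

where $\mathrm{Adj}$ is the adjacency matrix. Let $A(i,j)$ be the number of such spectators, written $A_k(i,j)$ for slab $k$. Counting the ways to choose and pair their endpoints gives

$$
\langle n'|e^{-\delta\bar nH}|n\rangle=\sqrt{n!\,n'!}\,\sum_A\mathcal R(q,q')\prod_{i,j}\frac{G_{ij}^{A(i,j)}}{A(i,j)!} . \tag{8}
$$

Here $n!=\prod_in_i!$. The numbers $q_i=n_i-\sum_jA(i,j)$ and $q'_j=n'_j-\sum_iA(i,j)$ count the remaining lines. The weight $\mathcal R\ge0$ depends only on $q,q'$ and on the initial and final atomic states, which we suppress.

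Each interior slice thus carries a factor $n!$. Inserting $a_i^\dagger a_j$ with $i\ne j$ at time zero has two effects. One more photon leaves $i$ than arrives, and one fewer leaves $j$. Also $n_j!$ becomes $(n_j+1)!$, where $n_j$ counts the photons leaving.

To each site and slice we attach a variable $z>0$ with conditional density $z^ne^{-z}/n!$, where $n$ is the photon number there. This replaces each interior factorial by $z^ne^{-z}$. The insertion then produces the extra factor $z_j$.

Group the sites into three-site unit cells $\mathbf u$ of the superlattice. The *port* of $(\mathbf u,k)$ is the site of that cell with the largest $z$ on slice $k$. Draw directed edges from $(\mathbf u,k)$ to

$$
(\mathbf u,k+1),\qquad(\mathbf u+e_1,k+1),\qquad(\mathbf u+e_2,k+1).
$$

These three steps form a lattice basis. The graph is therefore the cubic lattice $\mathbb Z^3$, with time along a body diagonal and two periodic directions. For an edge $e$, let $J_e$ be the number of spectators between the ports at its ends.

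We call the remaining variables the *environment*. It consists of all $z,q,q'$, the other spectator numbers, the atomic states on the slices, and the two end configurations. By Eq. (8), the conditional weight of $J$ is exactly

$$
\prod_e\frac{\lambda_e^{J_e}}{J_e!},\qquad\operatorname{div}J=\rho . \tag{9}
$$

Here $\lambda_e=z_iG_{ij}$ if the edge runs from port $i$ to port $j$, and $\operatorname{div}$ means outflow minus inflow. Both $\lambda_e$ and $\rho$ are fixed by the environment.

Fix distinct vertices $x,y$ on the slice $k=0$. Let $Z_0$ be the sum of the weights (9), and $Z_\pm$ the same sum with divergence $\rho\pm(1_x-1_y)$. Let $\mathcal G$ be any event of the environment on which $i$ and $j$ are the ports of $x$ and $y$. Discarding nonnegative terms gives

$$
\langle a_i^\dagger a_j\rangle\ge\mathbb E\big[1_{\mathcal G}\,z_jZ_+/Z_0\big],\qquad\langle a_j^\dagger a_i\rangle\ge\mathbb E\big[1_{\mathcal G}\,z_iZ_-/Z_0\big]. \tag{10}
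$$

Put $M=\lfloor\delta^4\tau^4\bar n/3000\rfloor$, which is large under the hypothesis of part (b). Call an edge *poor* if $J_e<2M$.

**Lemma 4.** *The poor edges form a sparse set.*

*Proof.* For $j=i+e_1$ or $j=i+e_2$, call $(i,j,k)$ *unbalanced* if

$$
A_k(i,i),\,A_k(j,j)\ge\bar n/2,\qquad A_k(j,i)\le2\bar n,\qquad A_k(i,j)<2M .
$$

Decrease $A_k(i,i)$ and $A_k(j,j)$ by $M$, and increase $A_k(i,j)$ and $A_k(j,i)$ by $M$. This map is injective and preserves $n,n',q,q'$. We have $G_{ii}\le1$ and $G_{ij}\ge e^{-\delta}\delta^2\tau^2$, so the map multiplies the weight (8) by at least

$$
\big(G_{ij}^2\,\bar n/144M\big)^M\ge2^M .
$$

It can be applied simultaneously to disjoint triples. Hence the unbalanced triples are sparse.

By Chebyshev's inequality and conditional independence, the points with $n\le2\bar n$ and $|z-n|>\eta\bar n$ are also sparse. The bad sites are sparse by Lemma 3.

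Take an edge with none of these three defects nearby. The nearby sites share a label $\ell$ throughout the slab, so both ports $i,j$ lie on $\Lambda_\ell$. Neither is agitated, so $A_k(i,i),A_k(j,j)\ge\bar n/2$. If $i=j$, the edge is not poor. If $i\ne j$, then $A_k(j,i)\le n_j\le2\bar n$, and the edge is not poor because $(i,j,k)$ is not unbalanced. ∎

### B. Cost of a source and a sink

**Lemma 5.** *There is a function $\Xi\ge0$ of the environment such that*

$$
\frac{Z_++Z_-}{2Z_0}\ge1-\Xi .
$$

*Its mean $\mathbb E\,\Xi$ tends to zero as $\bar n\tau^4\to\infty$, uniformly in $L$, $x$ and $y$.*

Adding a unit current along one path from $x$ to $y$ would cost a factor per edge. We instead add a thinly spread real flow, after smoothing the currents with local noise. Below, $\partial$ is the boundary operator from cubes to plaquettes and from plaquettes to edges. Thus $\partial\partial=0$ and $\operatorname{div}\partial=0$.

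*Proof.* **Step 1: a real flow.** Lift $x,y$ to $\mathbb Z^3$, at distance $l\le CL$. Pick a lattice point uniformly within distance $l$ of $x$, and join it to $x$ and to $y$ by nearly straight lattice paths. An edge at distance $m$ from an endpoint lies on the corresponding path with probability at most $C(1+m)^{-2}$.

Average the resulting unit currents and project back to the periodic lattice. Each edge has boundedly many preimages in the support, so we obtain a flow $f$ with

$$
\operatorname{div}f=1_x-1_y,\qquad|f_e|\le C(1+l_e)^{-2}, \tag{11}
$$

where $l_e$ is the distance from $e$ to $\{x,y\}$. We define $l_p$ likewise for plaquettes. Because space-time is three-dimensional, $\sum_e(1+l_e)^{-4}\le C$.

On $\mathbb Z^3$, the difference between $f$ and any one of the paths is a boundary. Hence there is a real plaquette field $\alpha^0$ such that $f-\partial\alpha^0$ is integer valued. Both $f$ and $\alpha^0$ are supported in $|k|\le CL$, and we take $T$ at least twice this size.

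**Step 2: noise and marks.** Set $s=\lfloor M^{1/3}\rfloor$, $\zeta=M^{-1/4}$ and

$$
\varphi(b)=\cos^2(\pi b/2)\,1[|b|\le1].
$$

This probability density satisfies $\varphi(b)+\varphi(b-1)=1$ on $[0,1]$. The mean of $1/\varphi$ under it is $2$.

Independently of everything else, draw $b_p$ with density $\varphi$ on each plaquette in the time window. Draw $\xi_e$ with density $\varphi(\xi/s)/s$ on each edge. Put

$$
Y=J+\partial b,\qquad m_e=Y_e+\xi_e ,
$$

so that $|m_e-J_e|\le s+4$. Define $g_e=\ln(\lambda_e/m_e)$ if $m_e\ge M$, and $g_e=0$ otherwise. Let

$$
F_p=g\cdot\partial p,\qquad u_e(j)=\lambda_e^je^{-g_ej}/j! .
$$

For $m_e\ge M$ we have $u_e(j)=m_e^j/j!$, and we let $u_e^*$ be its minimum over integers with $|j-m_e|\le s+4$. For $m_e<M$ we put $u_e^*=0$.

Next we mark edges and plaquettes independently. Edge $e$ is *accepted* with probability $u_e^*/u_e(J_e)$. Plaquette $p$ is accepted with probability $(1-2\zeta)e^{b_pF_p}\,1[|F_p|\le\zeta]$. All others are *rejected*.

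These auxiliary variables do not change the total weights $Z_0$ and $Z_\pm$. Fix $m$ and the marks, and use $g\cdot J=g\cdot Y-\sum_pb_pF_p$. Up to a factor independent of $J$, $b$ and the divergence, the joint density is

$$
\begin{aligned}
\mathcal D={}&e^{g\cdot Y}\prod_e\varphi\Big(\frac{m_e-Y_e}s\Big)\prod_p\varphi(b_p)\prod_{e\ \rm rej.}\big[u_e(J_e)-u_e^*\big]\prod_{p\ \rm rej.}\psi_p(b_p),\\
\psi_p(b)={}&e^{-bF_p}-(1-2\zeta)\,1[|F_p|\le\zeta].
\end{aligned} \tag{12}
$$

On accepted edges, the constraint $J_e\ge0$ is enforced by the supports of the factors $\varphi$.

Call a plaquette *pinned* if it is rejected or contains a rejected edge. For an unpinned $p$, the substitution $(J,b_p)\to(J-\partial p,\,b_p+1)$ changes only the factor $\varphi(b_p)$. We may therefore replace that factor by the indicator of $[0,1)$. This preserves the total weight, and also the joint law of $Y$, $m$, the marks and the pinned $b_p$. From now on $\mathcal D$ denotes this modified density.

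**Step 3: pinned plaquettes are sparse.** If $p$ has no poor edge, let $F_p^J$ be $F_p$ evaluated at $m=J$. Call $p$ *tilted* if $|F_p^J|>\zeta/2$.

Adding $s\operatorname{sgn}(F_p^J)\,\partial p$ to $J$ multiplies the weight (9) by at least $\exp(s\zeta/2-Cs^2/M)$. For prescribed signs on edge-disjoint plaquettes, this map is injective. Since $s\zeta\to\infty$, the tilted plaquettes are sparse.

An edge that is not poor is rejected with probability at most $Cs^2/M$, because $u_e(j+1)/u_e(j)=1+O(s/M)$ in the relevant window. If $p$ is not tilted and has no poor edge, then $|F_p|\le\zeta/2+Cs/M\le\zeta$. It is then rejected with probability at most $3\zeta$.

Being poor or tilted does not depend on $b$ or $\xi$. By Lemma 4 the pinned plaquettes are therefore sparse, even conditionally on $b$ and $\xi$.

Group them into clusters, connecting two plaquettes if they are faces of a common cube. All plaquettes containing a given rejected edge belong to one cluster. For pinned $p$, let $D_p$ be the diameter of its cluster plus $10$. Let $\mathcal E$ be the event that $D_p\le c_0l_p$ for all pinned $p$, with $c_0$ a small absolute constant. The exponential bound on cluster sizes gives

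$$
\mathbb P(\mathcal E^c)\to0,\qquad\sup_{p,b,\xi}\mathbb E\big[D_p^2\,1_{p\ \rm pinned}\mid b,\xi\big]\to0, \tag{13}
$$

uniformly in $L$, $x$ and $y$.

**Step 4: choice of gauge.** On $\mathcal E$ we construct a plaquette field $\alpha$, depending only on the marks, such that:

1. $\gamma=f-\partial\alpha$ is integer valued;
2. $\gamma_e=0$ on rejected edges;
3. $|\alpha_p|\le CD_p(1+l_p)^{-2}$ on pinned plaquettes.

Enclose each cluster $K$ in its bounding box, enlarged by two units. On $\mathcal E$ this box has side less than $L$ and avoids $x$ and $y$. All its edges are at distance comparable to $l_p$ from $\{x,y\}$, for $p\in K$.

On the dual lattice, plaquettes become links and $f$ becomes a flux with no sources in the box. The axial gauge gives a field $\alpha^K$ with $\partial\alpha^K=f$ in the box and $|\alpha^K|\le CD_p\max_{\rm box}|f|$.

The difference $\alpha^0-\alpha^K$ has integer flux, and the box is simply connected. Hence this difference equals $\partial\omega^K$ plus an integer field, for some real function $\omega^K$ on cubes. If the box misses the supports of $f$ and $\alpha^0$, take $\alpha^K=0$ and $\omega^K=0$. All other boxes lie inside the time window.

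Different clusters touch different cubes. We can therefore set $\omega=\omega^K$ on the cubes touching $K$, and $\omega=0$ elsewhere. Define $\alpha=\alpha^K$ on each cluster $K$, and $\alpha=\alpha^0-\partial\omega$ on unpinned plaquettes. This field differs from $\alpha^0-\partial\omega$ by integers, which gives property 1. Properties 2 and 3 follow from those of $\alpha^K$ and Eq. (11).

**Step 5: the shift.** Keep $m$ and the marks fixed, and define

$$
\Phi_\pm:(J,b)\mapsto\big(J\pm\gamma+\partial\nu^\pm,\ b\pm\alpha-\nu^\pm\big).
$$

Here $\nu_p^\pm=\lfloor b_p\pm\alpha_p\rfloor$ on unpinned plaquettes, and $\nu_p^\pm=0$ on pinned ones. These maps are bijections from divergence $\rho$ to divergence $\rho\pm(1_x-1_y)$. They preserve the product of counting and Lebesgue measure. They send $Y$ to $Y\pm f$ and leave $J_e$ unchanged on rejected edges.

Consider the geometric mean of $\mathcal D\circ\Phi_+$ and $\mathcal D\circ\Phi_-$. The factors $e^{\pm g\cdot f}$ cancel, and the rejected-edge factors are unchanged. For the factors $\varphi$ we use

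$$
\sqrt{\varphi(b+\alpha)\varphi(b-\alpha)}\ge\varphi(b)-\pi^2\alpha^2/4 .
$$

If $|b|+|\alpha|\le1$, the left side equals $\varphi(b)-\sin^2(\pi\alpha/2)$. Otherwise the right side is nonpositive.

For a rejected plaquette with $|F_p|>\zeta$, the geometric mean of $\psi_p$ is unchanged. If $|F_p|\le\zeta$ and $|b\pm\alpha|\le1$, then $\psi_p(b)\ge\zeta$, and

$$
\psi_p(b+\alpha)\psi_p(b-\alpha)=\psi_p(b)^2-2(1-2\zeta)e^{-bF_p}(\cosh\alpha F_p-1)\ge(1-C\alpha^2)\,\psi_p(b)^2 .
$$

Now use $\prod_i(1-x_i)_+\ge1-\sum_ix_i$ for $x_i\ge0$. On $\mathcal E$ this gives

$$
\tfrac12(\mathcal D\circ\Phi_++\mathcal D\circ\Phi_-)\ge(1-\Theta)\,\mathcal D,\qquad
\Theta=C\sum_e\frac{f_e^2}{s^2\varphi(\xi_e/s)}+C\sum_{p\ \rm pinned}\frac{\alpha_p^2}{\varphi(b_p)} .
$$

Integrating over all variables at fixed environment proves the stated inequality, with

$$
\Xi=\mathbb E\big[1_{\mathcal E^c}+\Theta1_{\mathcal E}\mid\text{environment}\big].
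$$

The first sum in $\Theta$ has mean at most $C/s^2$, by Eq. (11). By property 3, the second has mean on $\mathcal E$ at most $C\sum_p(1+l_p)^{-4}$ times the supremum in Eq. (13). Hence $\mathbb E\,\Xi\to0$. ∎

### C. Off-diagonal long-range order

*Proof of part (b).* Let $i\ne j$ lie on the same sublattice, and let $x,y$ be their cells at time zero. Let $\mathcal G$ be the event that $i$ and $j$ are the ports of these cells and that $z_i,z_j\ge(1-C\eta)\bar n$. By Sec. III C and the concentration of $z$, we have $\mathbb P(\mathcal G)\ge1/3-C\eta$.

The two correlators in Eq. (10) are equal, because $\Psi$ is real. Averaging them and applying Lemma 5 gives

$$
\langle a_i^\dagger a_j\rangle\ge(1-C\eta)\,\bar n\,\big[\mathbb P(\mathcal G)-\mathbb E\,\Xi\big]\ge\big(\tfrac13-C\eta\big)\bar n
$$

once $\bar n\tau^4$ is large. The matching upper bound is $\langle a_i^\dagger a_j\rangle\le\langle n_i\rangle$. The case $i=j$ is contained in part (a).

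If $i$ and $j$ lie on different sublattices, Eq. (7) gives $\mathbb E\min(n_i,n_j)\le C\eta\bar n$. The positivity of $\Psi$ and the Cauchy-Schwarz inequality then yield

$$
0\le\langle a_i^\dagger a_j\rangle\le\mathbb E\sqrt{(n_i+1)(n_j+1)}\le C\sqrt\eta\,\bar n .
$$

Choosing $\eta$ small in terms of $\epsilon$, and then $C_\epsilon$ large, completes the proof. ∎

## V. Discussion and conclusions

We have proved that the extended JCH model on the triangular lattice has a SS phase of light, as proposed in Ref. [6]. The bounds hold for every ground state and do not deteriorate with $L$, so no extrapolation is involved.

The two orders have separate origins. Blockaded atoms on a triangle share one excitation, and adjacent triangles can be optimal together only if the light occupies a single sublattice. Coherence is carried by photons that tunnel between the bright cavities through the dark ones without being absorbed. The repulsion here exceeds the Rabi splitting, so the model lies outside the regime in which Ref. [6] projects it onto a Bose-Hubbard model.

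The theorem does not cover the hard-core model, the zigzag ladder, or the fillings below one at $V/\beta=0.4$ studied in Refs. [6,7]. For these cases the evidence remains numerical. We have not computed $C_\epsilon$, and we do not claim that the condition $\bar n(t/\kappa)^4\ge C_\epsilon$ locates the phase boundary. The superfluid order established here is off-diagonal long-range order, and the stiffness is not estimated. Since Lemma 5 uses only the Poisson form (9) and the sparseness of poor edges, it may also apply to other lattices of atoms coupled by free photons.
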